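\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\msonab}{\textsc{mso}+$\nabla$}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\io}{\ \mathbf{io}}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\esc}{\top}
\newcommand{\Good}{\mathrm{Good}}
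\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title{\msonab{} is equivalent to arithmetic with a random real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \msonab{} extends monadic second-order logic on the full binary tree by the quantifier ``for almost every branch''. Its theory is known to be undecidable. We determine the exact degree of this theory: it is computably isomorphic to the set of sentences of second-order arithmetic that are true after a random real is added to the universe. The proof uses no assumption beyond ZFC. Under $V=L$, and also under projective determinacy, the degree is that of true second-order arithmetic.
\end{abstract}

\section{Introduction}

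Rabin's theorem~\cite{rabin} says that monadic second-order logic (\mso) is decidable on the full binary tree. In search of a probabilistic counterpart, Michalewski and Mio~\cite{mm} added a quantifier $\nabla$, which says that a property holds for almost every branch. The resulting logic \msonab{} has a decidable fragment, in which sets are required to be thin~\cite{thin,zero}. The full logic is undecidable. Boja\'nczyk, Kelmendi and Skrzypczak~\cite{bks} proved this by encoding two-counter machines. Berthon et al.~\cite{berthon1} proved it independently, through the emptiness problem for universal tree automata with qualitative semantics. That problem was later shown to be undecidable already for the co-B\"uchi condition~\cite{berthon2}.

How undecidable is the logic? The proofs above reduce problems from the arithmetical hierarchy. The evident upper bound is true second-order arithmetic, and we know of no earlier work that closes this gap. For the related logic \textsc{mso+u} on infinite words, definable languages reach every level of the projective hierarchy~\cite{hs}, and every arithmetical language is definable under a suitable encoding~\cite{bksz}.

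It is tempting to guess that the evident upper bound is tight. The counting method of~\cite{bks} represents a number by a sequence that stabilises along almost every branch, and a set can be represented by the numbers that recur along the branch. There is an obstacle, however. The method cannot compare what is written in two disjoint subtrees, so the numbers and sets depend on the branch. They are random variables, and what one interprets is the arithmetic of a random forcing extension. A similar phenomenon was found by Gurevich and Shelah~\cite{gs}, who interpreted the second-order arithmetic of a Cohen extension in the monadic theory of the real line.

This paper proves that the arithmetic of the random extension has exactly the complexity of \msonab. The lower bound is a short application of the counting theorem of~\cite{bks}. Most of the work goes into the matching upper bound. It has two parts: a complementation theorem for an automaton model that captures all of \msonab, and an analysis of asymptotic properties by compact algebras.

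Several ideas in the upper bound have precedents. The induction on priorities with transfinite layers follows Zielonka~\cite{zielonka}. Reconciling sure and almost sure acceptance by restricting a run to a large set of branches is familiar from zero automata~\cite{thin,zero}. Compact spaces of limits of finite words were used by Toru\'nczyk~\cite{torunczyk} and Fijalkow~\cite{fijalkow}. Our factorisation lemma is a compact-valued variant of the stochastic Ramsey theorems of Shmaya and Solan~\cite{ss} and Xu~\cite{xu}.

\section{The logic}

Nodes are elements of $2^*$, branches are elements of $2^\omega$, and $\pr$ is the coin-tossing measure on branches. The logic \mso{} quantifies over nodes and sets of nodes, and has the two child relations and the prefix order. In \msonab{} one may also write $\nabla\pi.\,\varphi(\pi)$, meaning that the branches which violate $\varphi$ form a null set. The \emph{theory} of \msonab{} is the set of its sentences that are true in the full binary tree.

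An \emph{event} is a measurable set of branches, taken modulo null sets. Events form a complete Boolean algebra, in which every supremum is the union of a countable subfamily. We write $[X\io]$ for the event that the branch visits the set of nodes $X$ infinitely often.

We often use two theorems of L\'evy. By the \emph{zero-one law}, $\pr[A\mid v]$ tends to the indicator of $A$ as $v$ runs along almost any branch. In particular, every event $A$ has the form $[X\io]$, for $X=\{v:\pr[A\mid v]>1/2\}$. By the \emph{conditional Borel--Cantelli lemma}, almost surely, infinitely many events of an adapted sequence occur if and only if their probabilities, each conditioned on the past, have a divergent sum.

\begin{example}\label{ex:null}
Every null set is contained in a null set of the form $[X\io]$. Therefore $\nabla\pi.\,\varphi(\pi)$ is equivalent to
\[
\exists X.\quad \pr[X\io]=0\ \wedge\ \text{every branch violating $\varphi$ visits $X$ infinitely often}.
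\]
Since \mso{} can quantify over branches, \msonab{} is effectively equivalent to \mso{} with the single extra predicate $\pr[X\io]=0$. In particular, its theory reduces to true second-order arithmetic.
\end{example}

We will compare the logic with the following interpretation of second-order arithmetic, which goes back to Scott~\cite{scott}. Number variables range over \emph{random numbers}, i.e.\ measurable maps $2^\omega\to\mathbb N$. Set variables range over \emph{random sets}, i.e.\ measurable maps $2^\omega\to\mathcal P(\mathbb N)$. The \emph{value} $\sem\psi$ of a formula is an event. For an atomic formula it is the event on which the formula holds. Connectives are Boolean operations, and $\exists$ is the supremum.

\begin{definition}
\emph{Randomised arithmetic}, denoted $\RA$, is the set of sentences of second-order arithmetic that have value $1$.
\end{definition}

This is the Boolean-valued model for random forcing, and the following facts are standard~\cite{jech}. Arithmetical formulas are evaluated pointwise. If two tuples of parameters agree on an event, then so do the values of any formula. Every sentence has value $0$ or $1$, and the value is $1$ if and only if the sentence holds in the extension $V[r]$ by a random real.

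\begin{example}
Assume $V=L$. The sentence ``every set of numbers is constructible'' is true, but it is not in $\RA$. It is refuted by the random set $\pi\mapsto\{n:\pi(n)=1\}$.
\end{example}

\section{The degree of the theory}

The main result is the following theorem of ZFC.

\begin{theorem}\label{thm:main}
The theory of \msonab{} is computably isomorphic to $\RA$.
\end{theorem}

Both sets admit padding, so by Myhill's theorem it suffices to give many-one reductions in the two directions. Before describing them we record some consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The theory of \msonab{} is both $\Sigma^1_2$-hard and $\Pi^1_2$-hard.
\item If $V=L$, or if projective determinacy holds, then the theory is computably isomorphic to true second-order arithmetic.
\item Adding a random real never changes the theory. Adding a Cohen real to $L$ does change it.
\end{enumerate}
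\end{corollary}

\begin{proof}
Item 1 follows from Shoenfield's absoluteness theorem.

If $V=L$, then the reals of $V$ form a $\Sigma^1_2$ class in $V[r]$. Relativising quantifiers to this class reduces true second-order arithmetic to $\RA$, and the converse reduction comes from Example~\ref{ex:null}. Under projective determinacy, projective sets are measurable and projective relations have projective uniformisations~\cite{kechris}. Induction then shows that all formulas are evaluated pointwise, so $\RA$ equals true second-order arithmetic.

For item 3, note that our reductions are correct in every model of ZFC. Adding two random reals in succession is the same as adding one, so $V$ and $V[r]$ have the same $\RA$. The sentence ``some real is Cohen over $L$'' is false in $L[r]$ and true in $L[c][r]$, where $c$ is a Cohen real.
\end{proof}

The reduction from $\RA$ is given in Section~\ref{sec:lower}. The reduction to $\RA$ separates the asymptotic content of a formula from the rest. We now describe the two statements on which it rests.

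A \emph{tree} over a finite alphabet $\Sigma$ is a map $t:2^*\to\Sigma$. Along a branch it spells a word in $(\Sigma\times2)^\omega$, which lists the labels and the directions.

\begin{definition}[Tail formulas]
An \emph{atom} over $\Sigma$ is a prefix-independent $\omega$-regular subset of $(\Sigma\times2)^\omega$. Its value on a tree $t$ is the event that the word spelled by $t$ belongs to it. \emph{Tail formulas} are built from atoms by Boolean connectives and quantification: if $\theta$ is a tail formula over $\Sigma\times\Gamma$, then $\exists y.\theta$ is one over $\Sigma$, and
\[
\sem{\exists y.\theta}(t)=\sup_{y:2^*\to\Gamma}\sem\theta(t,y).
\]
\end{definition}

Induction shows that tail formulas are \emph{local} in two senses. If two trees eventually agree along every branch of an event, then the values agree on that event. Also, the value below a node is the value on the subtree at that node.

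\begin{theorem}\label{thm:tail}
Given a tail formula over a one-letter alphabet, one can compute a sentence of second-order arithmetic with the same value.
\end{theorem}

An \emph{obligation system} assigns to each letter $a$ a finite set $\ob(a)$ of \emph{obligations}, and to each $s\in\ob(a)$ a finite set of \emph{moves}. A move is a pair $(s_0,s_1)$, whose components are obligations or the special symbol $\esc$. On a tree $t$ this defines a one-player game with a token. When the token is at $(v,s)$, with $s\in\ob(t(v))$, the player picks a move $(s_0,s_1)$ and a fair coin picks $i\in2$. If $s_i\in\ob(t(vi))$, the token proceeds to $(vi,s_i)$. Otherwise, and in particular if $s_i=\esc$, it \emph{escapes}. A token without moves stays where it is. The \emph{value} $\val(v,s)$ is the supremum, over deterministic strategies, of the probability of escaping. It is approached by strategies with a finite horizon.

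\begin{definition}[Tests]
A \emph{test} consists of an \mso{} sentence $\Phi$, a tail formula $\theta$ and an obligation system, over a common alphabet. A tree $t$ \emph{passes} the test if it satisfies $\Phi$, if $\sem\theta(t)=1$, and if every obligation at every node has value less than $1$.
\end{definition}

An \emph{annotation} of a tree is a further labelling by a finite alphabet. As usual, a valuation of free variables is viewed as a tree.

\begin{theorem}\label{thm:normal}
Given a formula $\varphi$ of \msonab, one can compute a test such that a tree satisfies $\varphi$ if and only if it passes the test with some annotation. If $\varphi$ is a sentence, the annotation can be chosen constant.
\end{theorem}

The two theorems give the reduction to $\RA$. A sentence $\varphi$ is true if and only if one of finitely many constant trees passes its test. For a constant tree, $\Phi$ is decidable by Rabin's theorem. The obligations form a finite Markov decision process, so it is decidable whether their values are less than $1$. The tail formula becomes a formula over one letter, and Theorem~\ref{thm:tail} turns it into a sentence of arithmetic. We output the disjunction of these sentences, over the constant trees that survive the first two checks. Since sentences have value $0$ or $1$, the disjunction is in $\RA$ if and only if $\varphi$ is true.

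Theorem~\ref{thm:tail} is proved in Section~\ref{sec:tail}, and Theorem~\ref{thm:normal} in Section~\ref{sec:compl}.

\section{Tail properties}\label{sec:tail}

We will summarise the asymptotic behaviour of a tree by one random point of a compact space. A quantifier over labellings will then become a quantifier over random points, which is available in $\RA$.

\subsection{Algebras and factorisations}

\begin{definition}
An \emph{algebra} over $\Sigma$ is a nonempty compact metric space $M$ of diameter at most $1$, with a binary operation for each $a\in\Sigma$, such that
\[
d\big(a(x,y),a(x',y')\big)\le\tfrac12d(x,x')+\tfrac12d(y,y').
\]
\end{definition}

A \emph{block} is a finite binary tree in which the root, and every other inner node, has two children and a label from $\Sigma$. Its leaves are called \emph{ports}. If elements of $M$ are placed at the ports, the block can be evaluated bottom-up. Errors are \emph{averaged}: an error $\delta$ at a port of depth $n$ changes the result by at most $2^{-n}\delta$.

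Let $\Op(M)$ be the space of $1$-Lipschitz maps $M\to M$, with the supremum metric. It is compact, composition is continuous, and the pointwise operations make it an algebra. The \emph{operator} $\op(B)\in\Op(M)$ of a block $B$ maps $x$ to the result of placing $x$ at every port. Equivalently, it is the result of evaluating $B$ in $\Op(M)$ with $\id$ at every port.

A \emph{cut} $\tau$ is a finite set of nodes that meets every branch $\pi$ in exactly one node, denoted $\tau(\pi)$. We write $\tau<\sigma$ if $\tau(\pi)$ is always a strict prefix of $\sigma(\pi)$. In that case $t_{\tau,\sigma}(\pi)$ denotes the operator of the block of $t$ that has root $\tau(\pi)$ and ports in $\sigma$.

\begin{definition}[Factorisation]
A \emph{factorisation} of $t$ in $M$ is a sequence of cuts $\tau_1<\tau_2<\cdots$ together with a measurable map $g:2^\omega\to\Op(M)$, called its \emph{limit}, such that almost surely $g\circ g=g$, and
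\[
\sum_k\ex\,d(t_{\tau_k,\tau_{k+1}},g)<\infty.
\]
\end{definition}

\begin{lemma}\label{lem:ramsey}
Every tree has a factorisation in every algebra. Every subsequence of a factorisation is a factorisation with the same limit.
\end{lemma}

The proof is in Appendix~\ref{app:ramsey}. All spaces used below have arithmetical presentations, so formulas of arithmetic can speak about their points, see Appendix~\ref{app:def}.

\begin{proposition}\label{prop:limit}
Given a tail formula $\theta$, one can compute an algebra $M$ and a formula $P(g)$ of second-order arithmetic such that
\[
\sem\theta(t)=\sem{P(g)}
\]
for every tree $t$ and every factorisation of $t$ in $M$ with limit $g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tail} from the proposition]
Let $a$ be the only letter and let $h(x)=a(x,x)$. The complete block of height $n$ has operator $h^n$. In a compact topological semigroup, the closure of the powers of one element contains exactly one idempotent~\cite{numakura}. Let $g$ be this idempotent for $h$, and choose $n_k\ge1$ with $d(h^{n_k},g)\le2^{-k}$. Cutting the tree into layers of heights $n_1,n_2,\ldots$ gives a factorisation with constant limit $g$. The required sentence says that the idempotent in the closure of $\{h^n:n\ge1\}$ satisfies $P$.
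\end{proof}

We prove the proposition by induction. Atoms are closed under Boolean operations, so by passing to prenex form we need only consider atoms, negation and $\exists$. For negation we keep $M$ and negate $P$.

\subsection{Atoms}

Take a deterministic parity automaton for the atom, with all states reachable. The \emph{profile} of a finite word records, for each starting state, the state reached and the largest priority seen. Profiles form a finite monoid $S$. Let $M$ be the space of probability distributions on $S$, with the total variation metric. If $s_i$ is the profile of the letter $(a,i)$, put
\[
a(x,y)=\tfrac12\,s_0x+\tfrac12\,s_1y,
\]
where $S$ acts on distributions by left multiplication. Let $x_*$ be the point mass at the unit. Then $\op(B)(x_*)$ is the distribution of the profile of a random path through $B$.

Fix a factorisation with limit $g$, and let $T(\pi)$ be the support of $g(\pi)(x_*)$. Consider the sequence of profiles of the segments of $\pi$ between consecutive cuts. Their conditional distributions converge to $g(\pi)(x_*)$ with summable errors, almost surely. Apply the conditional Borel--Cantelli lemma, separately for each possible value $T$ of $T(\pi)$. It shows that the sequence eventually stays in $T$. By induction on length, it also shows that every word over $T$ occurs in the sequence infinitely often.

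Regard the elements of $T$ as edges between states. There is a word over $T$ which, from every state, leads into a bottom strongly connected component and then traverses all edges of that component. Hence, from every starting state, the run on a late suffix of $\pi$ settles in a bottom component and uses all of its edges infinitely often. By prefix independence, acceptance does not depend on the starting state. Thus the atom holds if and only if the largest priority in every bottom component is even. This is an arithmetical property of $g(\pi)$, and we take it as $P$.

\subsection{Eliminating a quantifier}

Let $\theta$ be a formula over $\Sigma\times\Gamma$, with algebra $N$ and formula $P$. The difficulty is that the cuts for $(t,y)$ need not agree with the cuts for $t$. The algebra for $\exists y.\theta$ will therefore describe blocks of $t$ that are crossed by a cut for $(t,y)$.

Put $O=\Op(N)$, and let $F$ be the compact space of $1$-Lipschitz functions $O\to[0,1]$. We write $\Cl(Z)$ for the space of nonempty closed subsets of $Z$, with the Hausdorff metric. Products carry the maximum metric. For $A\in\Cl(O)$ let
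\[
A^\sharp=\{(\id,d(r,\cdot)):r\in A\}\in\Cl(O\times F).
\]
Define $M=\Cl(O)\times\Cl(O\times F)$, and let $a\big((A_0,C_0),(A_1,C_1)\big)$ be the pair of sets
\begin{align*}
&\big\{(a,b)(r_0,r_1):b\in\Gamma,\ r_i\in A_i\big\},\\
&\big\{\big((a,b)(r_0,r_1),\tfrac12D_0+\tfrac12D_1\big):b\in\Gamma,\ (r_i,D_i)\in C_i\cup A_i^\sharp\big\}.
\end{align*}
Matching elements with their nearest neighbours shows that $M$ is an algebra. For $g\in\Op(M)$ and $E\in\Cl(O)$, let $g[E]$ be the second component of $g(E,E^\sharp)$.

Unfolding the definition gives the following description of $\op(B)[E]$. Choose a $\Gamma$-labelling of the inner nodes of $B$, an element $x_p\in E$ for each port $p$, and a cut $\sigma$ of $B$ that lies strictly below the root and may contain ports. Evaluating in $O$ gives an element $x_u$ at every node $u$. Let $r$ be the operator of the labelled part above $\sigma$, and let
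\[
D(f)=\sum_{u\in\sigma}2^{-|u|}\,d(x_u,f),
\]
with depths measured in $B$. Then $\op(B)[E]$ is the set of all pairs $(r,D)$ obtained from such choices. Define
\[
R(g,f,E)\iff\text{for every $r\in E$ there is $D$ with $(r,D)\in g[E]$ and $D(f)=0$}.
\]
Fix a factorisation $(\tau_k)$ of $t$ in $M$, with limit $g$.

\begin{claim}\label{cl:down}
If $f$ is the limit of a factorisation of $(t,y)$ in $N$, then there is a measurable $E$ such that $R(g,f,E)$ holds almost surely.
\end{claim}

\begin{proof}
Let $(\sigma_k)$ be that factorisation. By Lemma~\ref{lem:ramsey} we may assume $\tau_1<\sigma_1<\tau_2<\sigma_2<\cdots$. Put $r_k=(t,y)_{\tau_k,\sigma_k}$ and $f_k=(t,y)_{\sigma_k,\sigma_{k+1}}$. Let $E(\pi)$ be the set of accumulation points of $(r_k(\pi))_k$.

Fix $\pi$, and let $B_k$ be the block of $t$ from $\tau_k(\pi)$ to $\tau_{k+1}$. In $B_k$ choose the labelling $y$ and the cut $\sigma_k$. At each port choose the point of $E(\pi)$ nearest to the value of $r_{k+1}$ at that port. This gives a pair $(r_k(\pi),D_k)\in\op(B_k)[E(\pi)]$. Since errors are averaged, $D_k(f(\pi))$ is at most the mean, over branches $\pi'$ through $\tau_k(\pi)$, of
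\[
\Big(d\big(r_{k+1}(\pi'),E(\pi')\big)+d\big(f_k(\pi'),f(\pi')\big)\Big)+\Big(d\big(E(\pi'),E(\pi)\big)+d\big(f(\pi'),f(\pi)\big)\Big).
\]
The first bracket is bounded and tends to $0$ for almost every $\pi'$. Its mean therefore tends to $0$ for almost every $\pi$, by dominated convergence for conditional expectations along a filtration. The mean of the second bracket tends to $0$ for almost every $\pi$ by the Lebesgue differentiation theorem.

So almost surely $D_k(f(\pi))\to0$ and $\op(B_k)\to g(\pi)$. Given $r\in E(\pi)$, pass to a subsequence along which $r_k(\pi)\to r$ and $D_k$ converges, say to $D$. Then $(r,D)\in g(\pi)[E(\pi)]$ and $D(f(\pi))=0$.
\end{proof}

\begin{claim}\label{cl:up}
Let $f,E$ be measurable, and suppose that almost surely $f\circ f=f$ and $R(g,f,E)$. Then for some $y$, the tree $(t,y)$ has a factorisation in $N$ with limit $f$.
\end{claim}

\begin{proof}
Approximate $(g,f,E)$, within mean distance $2^{-k}$, by a map $(g_k,f_k,E_k)$ that depends on finitely many bits of the branch and whose values satisfy $R$. After passing to a subsequence of the cuts, we may assume that this map depends only on $\tau_k(\pi)$. For $v\in\tau_k$, let $B_v$ be the block from $v$ to $\tau_{k+1}$, and put $\delta_k(v)=d(\op(B_v),g_k(v))$. Then $\sum_k\ex\,\delta_k<\infty$.

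We construct $y$ from the top down, maintaining a target $r(v)\in E_k(v)$ for each $v\in\tau_k$. The labels above $\tau_1$ and the first targets are arbitrary. By $R$, there is a choice of a labelling of $B_v$, a cut, and elements $x_p\in E_k(v)$, which yields a pair $(\tilde r(v),D)$ with
\[
d(\tilde r(v),r(v))\le\delta_k(v),\qquad D(f_k(v))\le\delta_k(v).
\]
We adopt this labelling. The target of each port $p$ is a point of $E_{k+1}(p)$ nearest to $x_p$. The cuts chosen in the blocks $B_v$, for $v\in\tau_k$, together form a cut $\sigma_k$, and $\sigma_k<\sigma_{k+1}$.

The operator of $(t,y)$ from $u\in\sigma_k$ to $\sigma_{k+1}$ is computed in the same way as $x_u$, except that each port $p$ carries $\tilde r(p)$ instead of $x_p$. Since errors are averaged,
\[
\ex\,d\big((t,y)_{\sigma_k,\sigma_{k+1}},f\big)\le\ex\,\delta_k+\ex\,\delta_{k+1}+\ex\,d(E_k,E_{k+1})+\ex\,d(f_k,f).
\]
The right side is summable.
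\end{proof}

We can now complete the induction. For $\exists y.\theta$ take the formula
\[
P'(g)\ :=\ \exists f\,\exists E.\ \ f\circ f=f\ \wedge\ R(g,f,E)\ \wedge\ P(f).
\]
Every tree $(t,y)$ has a factorisation, so Claim~\ref{cl:down} and the induction hypothesis give $\sem\theta(t,y)\le\sem{P'(g)}$.

Conversely, take measurable $f,E$, and let $A$ be the event on which the first two conjuncts hold. Outside $A$, replace $f,E$ by a pair obtained from Claim~\ref{cl:down} for an arbitrary labelling. Claim~\ref{cl:up} then gives $y$ with $\sem\theta(t,y)\ge A\cap\sem{P(f)}$. Taking suprema, we get $\sem{\exists y.\theta}(t)=\sem{P'(g)}$. This proves Proposition~\ref{prop:limit}.

\section{Complementation}\label{sec:compl}

In Theorem~\ref{thm:normal} the only difficult connective is negation. Fix a test $(\Phi,\theta,\ob)$ for annotated trees. We will construct another test, which certifies that no annotation passes the given one.

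\subsection{Runs and arenas}

By Rabin's theorem, $\Phi$ is recognised by a nondeterministic parity automaton. Priorities are natural numbers attached to states, and the largest priority seen infinitely often must be even. We let each state store the letter, including the annotation, that is expected at the current node. A transition is then a triple of states $(q,q_0,q_1)$, and each state has a set of obligations $\ob(q)$. Within a transition, we replace by $\esc$ each component $s_i$ of a move that is not in $\ob(q_i)$. We delete every transition in which some obligation has the move $(\esc,\esc)$, since it cannot be used on a tree that passes.

From now on, a transition may additionally mark either or both of its two edges as \emph{exits}. An \emph{arena} $H$ assigns to each node $v$ a set $H(v)$ of such transitions. Thus an arena is a tree over a finite alphabet. A \emph{position} is a pair $p=(v,q)$, and it inherits its priority and obligations from $q$. A \emph{$d$-arena} is one in which all non-exit edges lead to priorities at most $d$.

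A \emph{run} from $(v,q)$ labels $v$ by a transition from $q$. It continues in the same way along each non-exit edge, and stops at exits. It is a run \emph{in $H$} if the transition at each node $u$ belongs to $H(u)$. A token that crosses an exit without escaping is \emph{lost}, and never escapes. Values therefore satisfy
\begin{equation}\label{eq:bellman}
\val(u,s)=\max_{(s_0,s_1)}\ \tfrac12\val(u0,s_0)+\tfrac12\val(u1,s_1),
\end{equation}
where an escaped token has value $1$, a lost token has value $0$, and $\max\emptyset=0$.

A run is \emph{winning} if the following three conditions hold.
\begin{itemize}
\item All its infinite branches satisfy the parity condition.
\item Almost all its infinite branches are in $\sem\theta$, evaluated on the stored letters. This is well defined by locality.
\item All its obligations have value less than $1$.
\end{itemize}
A position is \emph{winning in $H$} if it has a winning run in $H$.

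For an input tree $t$, let $H_t(v)$ consist of the transitions without exits whose source state expects the input letter $t(v)$. Then $t$ passes the test with some annotation if and only if $(\epsilon,q)$ is winning in $H_t$ for some initial state $q$.

To \emph{trim} a run is to turn some of its edges into exits. To \emph{graft} is to continue a run at some of its exits by further runs. Trimming cannot increase values, so it preserves being winning. Subruns of winning runs are winning. Finite runs are winning, by~\eqref{eq:bellman} and the absence of the move $(\esc,\esc)$.

\begin{lemma}\label{lem:graft}
Suppose that we graft runs onto a winning run $\rho$, and that the obligations at their roots have values less than $1$. Then the obligations at the nodes of $\rho$ still have values less than $1$. In particular, grafting winning runs gives a winning run.
\end{lemma}

\begin{proof}
Suppose that $(u,s)$ has value $1$ after grafting, and fix $n$. There are finitely many exits of $\rho$ of depth at most $n$. A token that crosses one of them without escaping has value bounded away from $1$. Hence a strategy that is close enough to optimal never sends the token across them without escaping. When this strategy is played in $\rho$, its escape probability drops by at most the probability, given $u$, of reaching an exit deeper than $n$. Exits form an antichain, so this probability tends to $0$ with $n$. Thus $(u,s)$ has value $1$ in $\rho$, a contradiction. For the last assertion, the other two winning conditions follow from prefix independence and locality.
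\end{proof}

\subsection{Good labellings}

We next show that tail formulas can recognise the asymptotic part of being winning. A \emph{labelling} $\rho$ assigns a transition to every node, with no consistency requirement. An edge is \emph{live} if it is not an exit and the transition at its lower end starts in the prescribed state. Values in $\rho$ are defined by treating all other edges as exits. A run is viewed as a labelling by extending it arbitrarily. A \emph{selection} $T$ chooses at each node $u$ a subset $T(u)$ of its obligations.

\begin{lemma}\label{lem:safe}
There is a tail formula $\Safe(\rho,T)$ whose value is the event
\[
\limsup_{u\in\pi}\ \max_{s\in T(u)}\val(u,s)<1.
\]
\end{lemma}

The proof is in Appendix~\ref{app:safe}.

A \emph{guide} for a transition chooses, for every obligation and each of its moves $(s_0,s_1)$, a direction $i$ with $s_i\ne\esc$. Suppose that a guide is given at every node. A \emph{thread} is an infinite play of a token, starting anywhere, in which each coin toss agrees with the guide. Let $\Good(\rho)$ be the tail formula which says that
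\begin{itemize}
\item eventually all edges of the branch are live, and the parity condition and $\theta$ hold; and
\item there exist guides and a selection $T$ such that $\Safe(\rho,T)$ holds, and every thread along the branch visits $T$ infinitely often.
\end{itemize}
The condition on threads is $\omega$-regular and prefix-independent, so this is indeed a tail formula. We say that $\rho$ \emph{follows} an arena $K$ on a branch if $\rho(u)\in K(u)$ for all but finitely many of its nodes $u$. This is an atom.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item A winning run is $\Good$ on almost all of its infinite branches.
\item Let $\rho$ be a labelling. For almost every branch $\pi$ on which $\rho$ is $\Good$ and follows $K$, for every $\varepsilon>0$, and for all sufficiently deep $v\in\pi$, the following holds. The labelling can be trimmed to a winning run from $v$ that has exit probability less than $\varepsilon$ and uses transitions of $K$, up to the added exits.
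\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, let the guides choose a direction of least value. By~\eqref{eq:bellman} this direction is not an escape, and values do not increase along threads. So the values on each thread converge to a limit below $1$. Threads along one branch that have different limits eventually use different obligations. Since there are finitely many obligations, there are only finitely many limits on each branch. They are all below $1-1/j$, for some $j$ that depends on the branch. Let $T_j$ select the obligations of value at most $1-1/j$. Then $\Safe(\rho,T_j)$ holds everywhere, and every infinite branch of the run satisfies the condition on threads for some $T_j$.

For item 2, we use inner regularity of the measure. Up to a null set, the event in question is a countable union of closed sets $C$, each of which comes with guides, a selection $T$ and a depth $n$ such that:
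\begin{itemize}
\item on every branch of $C$, the parity condition and the condition on threads hold;
\item on every branch of $C$, beyond depth $n$, the edges are live, the transitions come from $K$, and the selected obligations have values less than $1$;
\item almost all of $C$ is in $\sem\theta$.
\end{itemize}
By the zero-one law, for almost every $\pi\in C$ and all sufficiently deep $v\in\pi$, we have $|v|>n$ and $\pr[C\mid v]>1-\varepsilon$. Start at such a node $v$, and trim the edges that leave the prefixes of $C$.

It remains to check the obligations. Suppose that one of them has value $1$ in the trimmed run. By~\eqref{eq:bellman}, it has a move for which both directions have value $1$. In the direction chosen by the guide, the token has neither escaped nor been lost. Repeating this, we get a thread along a branch of $C$ on which all values are $1$. This thread visits $T$, where values are less than $1$, a contradiction.
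\end{proof}

\subsection{Layers}

In this subsection $d$ is even and $H$ is a $d$-arena. Let $X$ be a set of positions. A \emph{piece} from $p\in X$ is a winning run from $p$ that is built from transitions of $H$ whose non-exit edges lead to $X$, where some of these edges may be trimmed. The trimmed edges are called \emph{open ends}, to distinguish them from the exits of $H$. Grafting pieces at open ends gives pieces. A piece \emph{secures} a set $T\subseteq\ob(p)$ if each $s\in T$ has value less than $1$ even when crossing an open end counts as escaping.

\begin{lemma}\label{lem:assemble}
Suppose that every $p\in X$ has
\begin{itemize}
\item[(a)] a piece whose open ends lead to priority $d$, and whose non-exit edges lead to priorities below $d$;
\item[(b)] a piece that reaches an open end with probability at most $3/4$; and
\item[(c)] a piece that secures $\ob(p)$.
\end{itemize}
Then every position in $X$ is winning in $H$.
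\end{lemma}

\begin{proof}
Graft pieces at all open ends forever, using the three types in the cyclic order (a), (b), (c). The result is a run in $H$. A branch that meets infinitely many pieces sees priority $d$ infinitely often, by~(a), and so satisfies the parity condition. Such branches form a null set, by~(b). Every other infinite branch eventually stays in one piece. This gives the first two winning conditions.

The obligations at the roots of pieces of type (c) have values less than $1$ in the resulting run, because they are secured. Lemma~\ref{lem:graft} extends this to all obligations in pieces of type (b), then to those of type (a), and then to those of type (c).
\end{proof}

If one of the three conditions fails, we will remove from $X$ a layer of positions, for a reason that a test can check. An arena is \emph{on $Y$} if it has transitions only at positions of $Y$, and its non-exit edges lead to $Y$.

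\begin{definition}[Refutations]\label{def:refute}
A $d$-arena $K$ on $Y$ is \emph{refuted} if one of the following holds.
\begin{itemize}
\item[(A)] No position of $Y$ is winning in the $(d-1)$-arena $K^-$, obtained by turning all edges that lead to priority $d$ into exits.
\item[(B)] Both of the following hold.
\begin{itemize}
\item[(B1)] Regard each position of $Y$ as an obligation, whose moves are its transitions in $K$, with $\esc$ at the exits. All these obligations have values less than $1$.
\item[(B2)] The formula $\exists\rho.\,(\Good(\rho)\wedge\rho\text{ follows }K)$ has value $0$.
\end{itemize}
\item[(C)] There is a set $\cU$ of pairs $(p,T)$, with $p\in Y$ and $\emptyset\ne T\subseteq\ob(p)$, which is upward closed in $T$, contains $(p,\ob(p))$ for all $p\in Y$, and has the following properties.
\begin{itemize}
\item[(C1)] Take $(p,T)\in\cU$, a transition of $K$ at $p$, and a guide for it. Let $p_i$ be the position in direction $i$. Let $T_i$ consist of the components $s_i$ of those moves of obligations in $T$ that are guided to $i$. Then $(p_i,T_i)\in\cU$ for some non-exit direction $i$.
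\item[(C2)] The following formula has value $0$: there exist $\rho$ and $T$ such that $\Good(\rho)$ and $\Safe(\rho,T)$ hold, $\rho$ follows $K$, and infinitely often $(p_\rho(u),T(u))\in\cU$. Here $p_\rho(u)$ is the position of $\rho$ at $u$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sound}
If $K$ is refuted, then no position of $Y$ is winning in $K$.
\end{lemma}

\begin{proof}
Let $\rho$ be a winning run in $K$ from $p=(v,q)\in Y$. In case (A), trimming $\rho$ gives a winning run in $K^-$, which is impossible. In case (B), the run avoids all exits with positive probability, by (B1). By Lemma~\ref{lem:good}(1) this contradicts (B2).

Consider case (C). Choose $\eta>0$ such that all obligations at $v$ have value at most $1-2\eta$. Let $T$ select the obligations of value at most $1-\eta$. Let $Z_n$ be the set of nodes $u$ of the run that lie $n$ levels below $v$ and satisfy $(p_\rho(u),T(u))\in\cU$. Write $m(u)$ for the probability of passing through $Z_n$, given $u$. We claim that $m(v)\ge\eta$.

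Suppose otherwise, and put $h(u,s)=\val(u,s)+m(u)$. Then $h(v,s)<1-\eta$ for all $s\in\ob(p)$. By~\eqref{eq:bellman}, every move has a direction in which $h$ does not increase. If $h<1-\eta$, this direction is not an escape. Choose guides accordingly. Starting from $(p,\ob(p))$, apply (C1) $n$ times. We reach a node $u$ and a nonempty set $T'$ such that $(p_\rho(u),T')\in\cU$ and $h(u,s)<1-\eta$ for all $s\in T'$. Then $T'\subseteq T(u)$, so $u\in Z_n$ by upward closure. But this gives $m(u)=1$, contradicting the bound on $h$.

The claim holds for every $n$. So with probability at least $\eta$, given $v$, the branch meets infinitely many of the sets $Z_n$. On these branches $\rho$ follows $K$, and almost surely $\Good(\rho)$ and $\Safe(\rho,T)$ hold. This contradicts (C2).
\end{proof}

For $Y\subseteq X$ we define an arena $K(X,Y)$ on $Y$. Take the transitions of $H$ at positions of $Y$ whose non-exit edges lead to $X$, and turn the edges that leave $Y$ into exits.

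\begin{lemma}\label{lem:layer}
If $X$ violates the assumption of Lemma~\ref{lem:assemble}, then $K(X,Y)$ is refuted for some nonempty $Y\subseteq X$.
\end{lemma}

\begin{proof}
We write $K$ for $K(X,Y)$.

\emph{Condition (a) fails.} Let $Y$ consist of the positions of $X$ that have no piece of type (a). Suppose that $p\in Y$ has a winning run in $K^-$. Each exit of this run is an exit of $H$, or leads to a position of priority $d$ in $X$, or leads to a position of smaller priority in $X\setminus Y$. Grafting pieces of type (a) at the exits of the last kind gives a piece of type (a) from $p$. This is impossible, so (A) holds.

\emph{Condition (b) fails.} Let $G$ consist of the positions of $X$ that have a piece reaching an open end with probability less than $1/2$. For $p\in X$, let $e(p)$ be the supremum, over finite pieces from $p$, of the probability of leaving through an exit of $H$ or through an open end that leads to $G$. Put
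\[
Y=\{p\in X\setminus G:e(p)<1\}.
\]
If $p\in G$ or $e(p)>1/2$, then $p$ has a piece of type (b), in the second case by grafting at $G$. Hence $Y$ is nonempty.

A finite-horizon strategy for the obligation $p$ in (B1) is a finite piece. It escapes through exits of $H$, through edges to $G$, and through edges to positions where $e=1$. Grafting nearly optimal finite pieces at the last of these shows that its escape probability is at most $e(p)$. This proves (B1). If (B2) failed, then Lemma~\ref{lem:good}(2), with $\varepsilon=1/2$, would put some position of $Y$ in $G$.

\emph{Condition (a) holds and (c) fails.} Let $\cU$ consist of the pairs $(p,T)$, with $p\in X$ and $T\subseteq\ob(p)$, such that no piece from $p$ secures $T$. This set is upward closed in $T$. It has no pair with $T=\emptyset$, because by (a) every position of $X$ has a piece. Let $Y=\{p:(p,\ob(p))\in\cU\}$. This set is nonempty, and it contains the position of every pair in $\cU$.

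Suppose that (C1) fails for some pair $(p,T)$, transition and guide. Then in each direction $i$ that is not an exit of $H$, there is a piece from $p_i$ securing $T_i$. Graft these pieces below the transition. For every move of an obligation in $T$, the guided direction has value less than $1$, even when open ends count as escapes. So the resulting piece secures $T$, a contradiction.

Suppose that (C2) fails, with witnesses $\rho$ and $T$. By Lemmas~\ref{lem:safe} and~\ref{lem:good}(2), there are $\varepsilon>0$ and a node $v$ with three properties: $(p_\rho(v),T(v))\in\cU$, the obligations in $T(v)$ have values below $1-\varepsilon$, and $\rho$ trims to a piece from $p_\rho(v)$ with exit probability below $\varepsilon$. Counting open ends as escapes raises values by less than $\varepsilon$. So this piece secures $T(v)$, a contradiction.
\end{proof}

\subsection{Certificates}

\begin{proposition}\label{prop:cert}
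For every $d\ge-1$ one can compute a test for annotated arenas, in which the annotation specifies a set $L$ of positions, such that for every $d$-arena $H$:
\begin{enumerate}
\item if $H$ passes with some annotation, then no position in its set $L$ is winning in $H$;
\item $H$ passes with an annotation in which $L$ is the set of all positions that are not winning. If $H$ is constant, this annotation can be chosen constant.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. Auxiliary arenas and their annotations are stored in the annotation of $H$, and \mso{} checks that these arenas are derived correctly. If $d=-1$, all edges are exits, and a position is winning exactly when it has a transition. This is expressible in \mso.

\emph{Odd $d$.} Form a $(d-1)$-arena $H'$ as follows. Delete every transition that has a non-exit edge to a position of priority $d$ in $L$. Turn the remaining edges that lead to priority $d$ into exits. The test requires a certificate, from the induction hypothesis, that no position of $L$ is winning in $H'$.

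Suppose that the test is passed and that $\rho$ is a winning run in $H$ from $L$. No branch of $\rho$ sees priority $d$ infinitely often. So $\rho$ has a position in $L$ with no position of priority $d$ in $L$ strictly below it. The subrun from there trims to a winning run in $H'$, a contradiction. This proves item 1.

For item 2, let $L$ be the set of positions that are not winning in $H$. A winning run in $H'$ extends to a winning run in $H$ by grafting, so the required certificate exists. If $H$ is constant, then so are $L$ and $H'$.

\emph{Even $d$.} The annotation gives each position of $L$ a \emph{kind}, which is A, B or C. It marks each possible edge from a position of $L$ to a position at a child node as \emph{up}, \emph{level} or \emph{down}. The test requires, in \mso, that
\begin{itemize}
\item level and down edges end in $L$, and level edges preserve the kind;
\item no infinite path of level and down edges contains infinitely many down edges.
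\end{itemize}
Form an arena on $L$ by deleting the transitions that have a non-exit down edge, and turning the up edges into exits. It splits, according to kind, into three arenas $K_A,K_B,K_C$. The test requires them to satisfy (A), (B) and (C), respectively. Condition (A) is checked using the induction hypothesis. Condition (B1) is an obligation system. The set $\cU$ is part of the annotation, and its closure properties and (C1) are expressible in \mso. Conditions (B2) and (C2) say that the negations of two tail formulas have value $1$. A conjunction of tests is again a test, by taking the disjoint union of the obligation systems.

Suppose that the test is passed and that $\rho$ is a winning run in $H$ from $L$. By the requirement on infinite paths, $\rho$ has a position in $L$ from which it reaches no down edge along level edges. Trim the subrun from there at its up edges. The result is a winning run in one of $K_A,K_B,K_C$, contradicting Lemma~\ref{lem:sound}. This proves item 1.

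For item 2, let $X_0$ be the set of all positions. As long as Lemma~\ref{lem:layer} applies to $X_\alpha$, let $Y_\alpha$ be the layer that it provides, and put $X_{\alpha+1}=X_\alpha\setminus Y_\alpha$. At limit ordinals take intersections. The process stops after countably many steps. The positions that remain are winning, by Lemma~\ref{lem:assemble}.

Let $L=\bigcup_\alpha Y_\alpha$. The kind of a position is the case of Definition~\ref{def:refute} that refutes its layer, and $\cU$ is the union of the corresponding sets for the layers of kind C. An edge from $Y_\alpha$ is level if it stays in $Y_\alpha$, down if it leads to an earlier layer, and up otherwise. The \mso{} requirements on marks hold because ordinals are well-founded.

Each of $K_A,K_B,K_C$ is now a disjoint union of countably many arenas $K(X_\alpha,Y_\alpha)$. Conditions (A), (B1) and (C1) pass to such unions, since runs stay within one layer. So do (B2) and (C2), since a branch on which $\rho$ is eventually live and follows the union eventually stays in one layer. Hence the test is passed. By item 1, $L$ is exactly the set of positions that are not winning.

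Finally, suppose that $H$ is constant. By induction on $\alpha$ and locality, membership in the sets $X_\alpha$, $Y_\alpha$ and $\cU$ constructed in Lemma~\ref{lem:layer} does not depend on the node. So the kinds, the marks and $K_A^-$ are constant. The certificate for $K_A^-$ can be chosen constant by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Example~\ref{ex:null}, we may assume that the formula is built from \mso{} formulas and predicates $\pr[X\io]=0$, using conjunction, set quantification and negation. The two basic cases are tests. Tests are closed under conjunction, and an existentially quantified set becomes part of the annotation.

For negation, apply Proposition~\ref{prop:cert} to the arena $H_t$, with $d$ the largest priority, and require that $(\epsilon,q)\in L$ for every initial state $q$. If $\varphi$ is a sentence, write it as $\neg\neg\varphi$. In the last step the arena $H_t$ is constant, and so the annotation can be chosen constant.
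\end{proof}

\section{Reducing randomised arithmetic}\label{sec:lower}

It remains to reduce $\RA$ to the theory of \msonab. An \emph{interval} is a set of nodes $[x,y]=\{z:x\le z\le y\}$ with $x<y$. Its \emph{source} is $x$, its \emph{target} is $y$, and its \emph{length} is $|y|-|x|-1$. A \emph{family} is a set of pairwise disjoint intervals, represented by its set of sources and its set of targets. For a family $\cI$, let $\cI(\pi)$ list the lengths of the intervals whose sources lie on $\pi$, in order. We write $[\cI\io]$ for the event that this list is infinite.

Call $\cI$ a \emph{numeral} if, almost surely, $\cI(\pi)$ is infinite and eventually constant. We use the main technical result of Boja\'nczyk, Kelmendi and Skrzypczak.

\begin{theorem}[{\cite[Theorem III.2]{bks}}]\label{thm:bks}
Being a numeral is definable in \msonab.
\end{theorem}

A numeral \emph{codes} the random number given by its eventual constant. An arbitrary family $\cA$ \emph{codes} the random set of those numbers that occur infinitely often in $\cA(\pi)$. For a random number $n$, let $\hat n(v)$ be the value that $n$ takes with probability greater than $1/2$ given $v$, or $0$ if there is no such value. By the zero-one law, along almost every branch $\hat n$ is eventually equal to $n$.

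\begin{lemma}\label{lem:codes}
Every random number and every random set has a code.
\end{lemma}

\begin{proof}
We work in stages. Each stage takes place at one depth, which lies below all intervals placed so far, and places intervals along leftmost paths. For a random number $n$, start an interval of length $\hat n(v)$ at every node $v$ of that depth. For a random set $A$, fix a sequence $m_1,m_2,\ldots$ in which every number occurs infinitely often. At stage $k$, start an interval of length $m_k$ at the nodes $v$ with $\pr[m_k\in A\mid v]>1/2$. Both constructions are correct by the zero-one law.
\end{proof}

We represent events as $[Z\io]$. Every event has such a representation, and inclusion between events is definable using $\nabla$. Hence Boolean operations, and suprema of definable collections of events, are definable in \msonab.

\begin{lemma}\label{lem:atomic}
The events $\sem{n\in A}$, $\sem{n=m}$ and $\sem{n+m=k}$ are definable in \msonab{} from codes of their arguments.
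\end{lemma}

\begin{proof}
Let $\cN$ code $n$ and let $\cA$ code $A$. We claim that $\sem{n\in A}$ is the supremum of the events $[\cJ\io]$, taken over the $\cJ\subseteq\cA$ with the following property:
\begin{itemize}
\item[$(\ast)$] there is a numeral $\cN'\subseteq\cN$ such that $\cJ\cup\cN'$ is a family and a numeral.
\end{itemize}
This property is definable by Theorem~\ref{thm:bks}. If it holds, then almost surely on $[\cJ\io]$ the lengths in $\cJ(\pi)$ are eventually $n$, and so $n\in A$.

Conversely, let $\cJ_0$ consist of the intervals of $\cA$ whose length equals the value of $\hat n$ at their source. Then $[\cJ_0\io]=\sem{n\in A}$, and on this event the lengths in $\cJ_0(\pi)$ are eventually $n$. Divide the depths into consecutive finite windows. Make the $j$-th window so long that, for each of the families $\cJ_0$ and $\cN$, the following has probability at most $2^{-j}$: the family is visited infinitely often, but none of its intervals with source on the branch lies entirely within the window. Let $\cJ$ keep the intervals of $\cJ_0$ that lie within even windows. Let $\cN'$ keep those of $\cN$ that lie within odd windows. By the Borel--Cantelli lemma, $(\ast)$ holds and $[\cJ\io]=\sem{n\in A}$.

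Equality is a special case of membership, because a numeral for $m$ also codes the random set $\{m\}$.

For addition, call three numerals $\cI,\cI_1,\cI_2$ a \emph{split} if $\cI_1$ and $\cI_2$ arise from $\cI$ as follows. In each interval $[x,y]$ of $\cI$ choose an edge $(z,z')$, put $[x,z']$ in $\cI_1$, and put $[z,y]$ in $\cI_2$. This is definable, and the lengths of the two parts add up to the length of $[x,y]$. Almost every branch contains infinitely many sources $z$ of $\cI_2$, and hence also the corresponding sources $x$. So the number coded by $\cI$ is the sum of the other two.

Every pair of random numbers $n,m$ is coded by the last two components of some split. Indeed, proceed as in Lemma~\ref{lem:codes}, starting at $v$ an interval of length $\hat n(v)+\hat m(v)$, and choosing $z=v0^{\hat n(v)}$. Given $v$, the node $z$ is visited with probability $2^{-\hat n(v)}$. Along almost every branch this is eventually a positive constant. By the conditional Borel--Cantelli lemma, $\cI_2$ is visited infinitely often almost surely, and so it is a numeral for $m$.

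Thus $\sem{n+m=k}$ is the supremum, over all splits, of the event that $\cI_1,\cI_2,\cI$ code numbers equal to $n,m,k$, respectively.
\end{proof}

Multiplication can be eliminated from second-order arithmetic, as in Robinson~\cite{robinson}. Zero, one and order are definable from addition. A number is divisible by $x$ if it belongs to every set that contains $0$ and is closed under adding $x$. The number $x^2+x$ is the least common multiple of $x$ and $x+1$. Finally, $2xy=(x+y)^2-x^2-y^2$. These equivalences hold in $V[r]$, so they have value $1$.

We may therefore assume that all atomic formulas are as in Lemma~\ref{lem:atomic}. By induction on a formula $\psi$, we compute a formula of \msonab{} that defines $\sem\psi$ from codes of its parameters. Connectives are Boolean operations on events. By Lemma~\ref{lem:codes}, a number quantifier is a supremum over numerals, and a set quantifier is a supremum over families. For a sentence $\psi$, the assertion $\sem\psi=1$ becomes a sentence of \msonab. This completes the proof of Theorem~\ref{thm:main}.

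\section{Conclusions}

The theory of \msonab{} has exactly the complexity of second-order arithmetic in a random extension. We have not decided whether ZFC alone proves that it has the complexity of true second-order arithmetic. Corollary~\ref{cor:main} gives this under either of two opposing hypotheses. By Theorem~\ref{thm:main}, what remains is a question of set theory, with no reference to trees or automata: does the second-order arithmetic of $V$ always reduce to that of $V[r]$? Our reductions also do not preserve quantifier alternation, and we leave open the exact complexity of the individual alternation levels.

\appendix

\section{Proof of Lemma~\ref{lem:ramsey}}\label{app:ramsey}

For a measurable map $g:2^\omega\to\Op(M)$, write $e(\tau,\sigma)=\ex\,d(t_{\tau,\sigma},g)$. We first show that cuts $\tau<\sigma<\upsilon$ satisfy
\begin{equation}\label{eq:compose}
\ex\,d\big(t_{\tau,\upsilon},\ t_{\tau,\sigma}\circ g\big)\le e(\sigma,\upsilon)+2e(\tau,\sigma).
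\end{equation}
Both operators on the left come from evaluating the block from $\tau(\pi)$ to $\sigma$ in $\Op(M)$. In the first case the ports carry the values of $t_{\sigma,\upsilon}$, and in the second they carry $g(\pi)$. So their distance is at most the mean of $d(t_{\sigma,\upsilon}(\pi'),g(\pi))$ over branches $\pi'$ through $\tau(\pi)$. Now apply the triangle inequality, passing through $g(\pi')$ and through $t_{\tau,\sigma}(\pi')=t_{\tau,\sigma}(\pi)$.

\emph{Subsequences.} If $g$ is idempotent, then $d(t_{\tau,\sigma}\circ g,g)\le d(t_{\tau,\sigma},g)$. Hence~\eqref{eq:compose} gives $e(\tau,\upsilon)\le e(\sigma,\upsilon)+3e(\tau,\sigma)$. By induction,
\[
e(\tau_k,\tau_l)\le3\sum_{j=k}^{l-1}e(\tau_j,\tau_{j+1}),
\]
which proves the assertion about subsequences.

\emph{Existence.} By Zorn's lemma, choose a maximal collection $\cF$ of sets of nodes that contains $2^*$, is closed under finite intersections, and satisfies $\pr[T\io]=1$ for all $T\in\cF$.

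We claim that every set of nodes $S$ is \emph{decided} by some $T'\in\cF$. This means that, almost surely, the nodes of $T'$ on the branch are eventually all in $S$ or eventually all outside $S$. Put
\[
A=\inf_{T\in\cF}[T\cap S\io],\qquad T'=\{v:\ v\in S\iff\pr[A\mid v]>1/2\}.
\]
By the zero-one law, $T'$ decides $S$. Take any $T_0\in\cF$. On $A$, the set $T_0\cap S$ is visited infinitely often. If $T_0\setminus S$ is visited only finitely often, then almost surely $T\cap T_0\cap S$ is visited infinitely often, for each $T\in\cF$. So this case is contained in $A$, and outside $A$ the set $T_0\setminus S$ is visited infinitely often. It follows that $\pr[T'\cap T_0\io]=1$. By maximality $T'\in\cF$, which proves the claim.

For $T\in\cF$, $n\in\mathbb N$ and $\varepsilon>0$, consider the cuts $\tau$ that lie deeper than $n$ and satisfy $\pr[\tau(\pi)\in T]>1-\varepsilon$. Such cuts exist: stop at the first node of $T$ deeper than $n$, or at a large fixed depth if none has been met. These sets of cuts have the finite intersection property. Let $U$ be an ultrafilter on cuts that contains all of them. For a node $v$, let $c(v)\in\Op(M)$ be the limit along $U$ of the operator of the block from $v$ to $\tau$.

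Fix a countable base of $\Op(M)$. Choose $T_1\supseteq T_2\supseteq\cdots$ in $\cF$ such that $T_j$ decides the preimages under $c$ of the first $j$ basic sets. For a branch $\pi$, let $\Lambda_j(\pi)$ be the set of accumulation points of $c$ along the nodes of $T_j$ on $\pi$. Almost surely these sets are nonempty, compact and decreasing. Their diameters tend to $0$ uniformly, since $\Op(M)$ is covered by finitely many basic sets of any given small diameter. Let $g(\pi)$ be their common point.

Given $\varepsilon>0$, there are $j$ and $n$ such that, with probability greater than $1-\varepsilon$, all nodes $v\in T_j$ on $\pi$ deeper than $n$ satisfy $d(c(v),g(\pi))<\varepsilon$. Therefore $\ex\,d(c(\tau(\pi)),g(\pi))$ tends to $0$ along $U$.

Now choose $\tau_1<\tau_2<\cdots$ inductively, subject to two requirements on $\tau_l$:
\begin{itemize}
\item $\ex\,d(c(\tau_l(\pi)),g(\pi))\le2^{-l}$;
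\item for each of the finitely many nodes $v$ in the earlier cuts, the operator of the block from $v$ to $\tau_l$ is within $2^{-l}$ of $c(v)$.
\end{itemize}
The cuts that meet these requirements form a set in $U$, so the choice is possible. Then $e(\tau_k,\tau_l)\le2^{1-k}$ for all $k<l$. Applying~\eqref{eq:compose} to $\tau_k,\tau_{k+1},\tau_{k+2}$ and letting $k$ tend to infinity gives $g\circ g=g$ almost surely. \qed

\section{Proof of Lemma~\ref{lem:safe}}\label{app:safe}

Let $z$ label each node either as \emph{idle} or with an obligation and one of its moves. A \emph{successful attempt} is a finite segment of a branch on which $z$ describes a legal play of the token, starting from an obligation selected by $T$ and ending in an escape. Let $\Lambda$ be the atom which says that some suffix of the branch is a concatenation of idle nodes and infinitely many successful attempts. We take $\Safe$ to be $\neg\exists z.\Lambda$.

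We first construct a labelling $z$ for which $\Lambda$ holds almost surely on the event that the $\limsup$ equals $1$. In round $k$, stay idle until there is a selected obligation of value greater than $1-2^{-k}$. Then follow a finite-horizon strategy that escapes with probability greater than $1-2^{-k}$. The round ends when the token escapes, is lost, gets stuck or reaches the horizon. If the $\limsup$ is $1$, there are infinitely many rounds. By the Borel--Cantelli lemma, almost surely all but finitely many of them succeed.

Conversely, fix any $z$, a node $v$ and a rational $\eta>0$. Starting from $v$, the division of a branch into idle nodes and attempts is deterministic, and within each attempt $z$ is a strategy for the token. So the probability that the first $m$ attempts all start from values at most $1-\eta$, and all succeed, is at most $(1-\eta)^m$. Let $m$ tend to infinity, and take the union over $v$ and $\eta$. This shows that, almost surely, $\Lambda$ fails wherever the $\limsup$ is less than $1$. \qed

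\section{Definability in arithmetic}\label{app:def}

An \emph{arithmetical presentation} of a compact metric space is a dense sequence of points whose mutual distances are arithmetically definable. Points are coded by rapidly converging sequences of these points, and Lipschitz maps by their values on the dense sequence. A measurable map into the space has a measurable code.

The spaces in Section~\ref{sec:tail} are built from finite-dimensional simplices and $[0,1]$ by products, spaces of closed sets, and spaces of $1$-Lipschitz maps. Each construction effectively preserves arithmetical presentations. This is clear for products. In a space of closed sets, the finite subsets of the dense sequence are dense.

The $1$-Lipschitz maps from $M$ to $M'$ correspond to the closed subset of $(M')^{\mathbb N}$ defined by the Lipschitz inequalities on the dense sequence. By compactness, this subset meets a given finite product of closed balls if and only if every finite subsystem of the constraints has arbitrarily accurate solutions in the dense sequence of $M'$. This is an arithmetical condition. Choosing successively smaller balls therefore yields an arithmetical dense sequence of maps.

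Application, composition, distances and the operations of the algebras are arithmetical on codes. The relation $R(g,f,E)$ says that
\[
\sup_{r\in E}\ \inf_{(r',D)\in g[E]}\ \max\big(d(r,r'),D(f)\big)=0.
\]
The supremum and infimum can be computed from finite approximations of the two compact sets, so $R$ is arithmetical as well. All these relations are therefore evaluated pointwise in randomised arithmetic, and quantifiers over codes range over all measurable maps into the spaces concerned. This is what the proof of Proposition~\ref{prop:limit} uses.

\end{document}
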